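\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{font=\upshape}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\title{A short construction of a non-commutative division ring with abelian maximal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Khanh's theorem that a certain algebraic extension of $\Q$ is the center of a cyclic division algebra of degree $6$ whose multiplicative group and reduced norm-one group have abelian maximal subgroups. The algebra is written down explicitly and its maximal subfield is found by weak approximation, so no global class field theory is needed. The results of Breuillard and Glazer on convolution powers are also avoided: the matrix factorization that supplies $p$-adic points supplies geometric irreducibility as well, when it is applied to the generic matrix over a Laurent series field. Apart from textbook facts, the proof uses only Moret-Bailly's local--global principle.
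\end{abstract}

\section{Introduction}

A conjecture of Akbari, Mahdavi-Hezavehi, and Mahmudi \cite[Conjecture~2]{AMM} predicted that the multiplicative group of a noncommutative division ring has no nilpotent maximal subgroup. The abelian case appears as Conjecture~C in Akbari et al.\ \cite{AEMSG}. Both statements were recently disproved by Khanh \cite{Khanh}. The purpose of this note is to give a simpler proof of the main theorem of that paper.

The statement requires a little notation. For a central simple algebra $A$, we denote the reduced norm and trace by $\Nrd$ and $\Trd$, and the group of elements of reduced norm $1$ by $A^{(1)}$. If $K$ is a maximal subfield of a finite-dimensional division algebra $D$ with center $F$, then $\Nrd$ agrees on $K$ with the field norm $N_{K/F}$, and we put
\[
K^{(1)}=\ker N_{K/F}=K^\times\cap D^{(1)}.
\]

\begin{theorem}[{Khanh \cite[Theorem~1.1]{Khanh}}]\label{thm:main}
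Put $\Sigma=\{2,5,11,13\}$. Inside an algebraic closure $\Q_{\alg}$ of $\Q$, let $F$ be the compositum of the number fields in which all primes of $\Sigma$ split completely. Then $F$ is the center of a cyclic division algebra $D$ of degree $6$ having a maximal subfield $K$ with these properties:
\begin{enumerate}[label=(\roman*)]
\item the Galois group of the normal closure of $K/F$ is $S_6$, and $N_{K/F}(K^\times)=F^\times$;
\item $\langle K^{(1)},xK^{(1)}x^{-1}\rangle=D^{(1)}$ whenever $x\in D^\times\setminus K^\times$;
\item $K^\times$ is a maximal subgroup of $D^\times$, and $K^{(1)}$ is a maximal subgroup of $D^{(1)}$.
\end{enumerate}
\end{theorem}

Our algebra is $D=(F(\zeta)/F,\sigma,104)$, where $\zeta$ is a primitive ninth root of unity and $\sigma(\zeta)=\zeta^2$.

Let us compare the proof with the one in \cite{Khanh}, which is the only earlier proof known to us. We keep its strategy for (ii): multiply conjugates of the norm-one torus until the differential is surjective, obtain local factorizations from the implicit function theorem by contracting elementary matrices, and pass to $F$ by the theorem of Moret-Bailly \cite{MB}. The treatment of the norm, the choice of the element $t$ in Lemma~\ref{lem:span}, and the deduction of (iii) are also due to Khanh. All of these steps are proved below, and no result of \cite{Khanh} is assumed.

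The first simplification concerns the geometric irreducibility required by Moret-Bailly's theorem. In \cite{Khanh}, this is obtained, after Weil restriction to $\Q$, from three results of Breuillard--Glazer \cite[Theorems~4.16 and~8.2, Proposition~4.21]{BG} on convolutions of morphisms. One of them is a theorem of Hrushovski, which is proved in \cite{BG} by harmonic analysis on finite quasi-simple groups and bounds for exponential sums. We observe that irreducibility already follows from the local factorization lemma. That lemma is valid over $\Omega((z))$, where $\Omega$ is the function field of $\SL_6$, so it gives an $\Omega((z))$-point on the generic fiber of the multiplication map. By a standard criterion (cf.\ Grothendieck \cite[4.5.13]{EGA}), a smooth irreducible $\Omega$-variety with such a point is geometrically irreducible. The generic fiber is the only one we have to study.

The second simplification concerns the construction. In \cite{Khanh}, a sextic field is chosen first and analyzed by means of inertia groups. The Albert--Brauer--Hasse--Noether Theorem then produces an algebra containing it, and the cyclicity theorem for division algebras over number fields shows that this algebra is cyclic. We reverse the order, starting from a cyclic algebra and choosing an element in it by weak approximation. This way of prescribing a Galois group is familiar from the construction of generic tori; see Prasad--Rapinchuk \cite{PR}.

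The pair $(D,K)$ is constructed in \S\ref{sec:construction}. In \S\ref{sec:norm}, we state the local--global principle and apply it to the norm. The generation statement occupies \S\ref{sec:generation}, where the new step is Lemma~\ref{lem:irred}, and the theorem is assembled in \S\ref{sec:proof}.

Throughout, $L_{\alg}$ denotes an algebraic closure of a field $L$, and $v_p$ is the $p$-adic valuation with $v_p(p)=1$. Irreducible varieties are nonempty by convention. We refer to Lang \cite{Lang} for the basic theory of $p$-adic fields, and to Reiner \cite[\S\S30--31]{Reiner} for cyclic algebras and $p$-adic division algebras.

\section{The cyclic algebra \texorpdfstring{$D$}{D} and its subfield \texorpdfstring{$K$}{K}}\label{sec:construction}

Each prime in $\Sigma$ has one task in this section. The primes $2$ and $13$ make $D$ a division algebra, while $5$ and $11$ put a $5$-cycle and a transposition into the Galois group attached to $K$.

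\subsection{The center \texorpdfstring{$F$}{F}}

A prime $p$ splits completely in a number field exactly when all embeddings of that field in $(\Q_p)_{\alg}$ take values in $\Q_p$. As $F$ is generated by such fields,
\begin{equation}\label{eq:F}
\text{for $p\in\Sigma$, every embedding $F\hookrightarrow(\Q_p)_{\alg}$ takes values in $\Q_p$.}
\end{equation}
By a \textit{$\Sigma$-adic completion} of $F$, we mean a field $\Q_p$ with $p\in\Sigma$, together with an embedding $F\hookrightarrow\Q_p$. By \eqref{eq:F}, there is at least one for each $p\in\Sigma$.

\subsection{The algebra \texorpdfstring{$D$}{D}}

Let $\zeta$ be a primitive ninth root of unity. The extension $\Q(\zeta)/\Q$ is cyclic of degree $6$, with generator $\sigma\colon\zeta\mapsto\zeta^2$. Define
\[
D_0=(\Q(\zeta)/\Q,\sigma,104)={\textstyle\bigoplus_{i=0}^5}\,\Q(\zeta)u^i,
\quad\text{where}\quad u^6=104=2^3\cdot13\quad\text{and}\quad u\zeta=\zeta^2u,
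\]
and let $D=D_0\otimes_\Q F$. For $p\in\Sigma$, write $D_0\otimes_\Q\Q_p\simeq M_{m_p}(\Delta_p)$ with $\Delta_p$ a division algebra.

\begin{lemma}\label{lem:D}
For $p=2,5,11,13$, the degree of $\Delta_p$ is $2,1,1,3$, respectively. Consequently, $D$ is a cyclic division algebra of degree $6$ with center $F$.
\end{lemma}

\begin{proof}
The extension $\Q_p(\zeta)/\Q_p$ is unramified, and its degree $n_p$ is the order of $p$ modulo $9$. The algebra $D_0\otimes_\Q\Q_p$ is Brauer equivalent to a cyclic algebra built from this extension and the element $104$. Hence, $\deg\Delta_p$ is the order of $v_p(104)$ in $\Z/n_p\Z$. For the four primes, the pairs $(v_p(104),n_p)$ are $(3,6)$, $(0,6)$, $(0,6)$, and $(1,3)$, which gives the stated degrees.

Since $F$ embeds in $\Q_2$ and in $\Q_{13}$, the index of the central simple $F$-algebra $D$ is divisible by $2$ and by $3$. Its degree is $6$, so $D$ is a division algebra. The commutative subalgebra $\Q(\zeta)\otimes_\Q F$ is therefore a field, and $D=(F(\zeta)/F,\sigma,104)$.
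\end{proof}

\subsection{The maximal subfield \texorpdfstring{$K$}{K}}

Write $P_{p,d}$ for the unramified extension of $\Q_p$ of degree $d$, and define $\Q_p$-algebras $B_p$ of dimension $6$ by the following table:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l}
p & D_0\otimes_\Q\Q_p & B_p\\ \hline
2  & M_3(\Delta_2)    & P_{2,2}\times P_{2,2}\times\Q_2(\sqrt2)\\
5  & M_6(\Q_5)        & P_{5,5}\times\Q_5\\
11 & M_6(\Q_{11})     & P_{11,2}\times\Q_{11}\times\Q_{11}\times\Q_{11}\times\Q_{11}\\
13 & M_2(\Delta_{13}) & P_{13,3}\times\Q_{13}(\sqrt[3]{13})
\end{array}
\end{equation}
Each $B_p$ embeds in $D_0\otimes_\Q\Q_p$. For $p=5,11$, use the regular representation. For $p=2,13$, use diagonal matrices, recalling that a central division algebra of degree $d$ over $\Q_p$ contains a copy of every extension of $\Q_p$ of degree $d$.

\begin{proposition}\label{prop:K}
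The algebra $D$ has a maximal subfield $K$ such that:
\begin{enumerate}[label=(\roman*)]
\item $K\otimes_F\Q_p\simeq B_p$ for every $\Sigma$-adic completion $\Q_p$ of $F$;
\item the Galois group of the normal closure of $K/F$ is the full symmetric group on the six $F$-embeddings of $K$ in $\Q_{\alg}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $p\in\Sigma$, choose a generator $\theta_p$ of the \'etale $\Q_p$-algebra $B_p\subseteq D_0\otimes_\Q\Q_p$. Its minimal polynomial $f_p$ is separable of degree $6$, and so is also its reduced characteristic polynomial. By weak approximation in the vector space $D_0\simeq\Q^{36}$, we can choose $\theta\in D_0$ as close as we wish to all four elements $\theta_p$. The reduced characteristic polynomial $f\in\Q[X]$ of $\theta$ is then close to each $f_p$. For a sufficiently good approximation, Krasner's lemma gives
\begin{equation}\label{eq:krasner}
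\Q_p[X]/(f)\simeq\Q_p[X]/(f_p)\simeq B_p\quad\text{for all }p\in\Sigma.
\end{equation}
In particular, $f$ is separable, so it is the minimal polynomial of $\theta$ over $F$. Let $K=F[\theta]\simeq F[X]/(f)$. Since $D$ is a division algebra, $K$ is a field. It has degree $6$ over $F$, so it is a maximal subfield, and (i) follows from \eqref{eq:krasner}.

The Galois group $\Gamma\subseteq S_6$ of $f$ over $F$ is transitive, because $K$ is a field. Since $F$ embeds in $\Q_p$, it contains the Galois group of $f$ over $\Q_p$, for a suitable numbering of the roots. Taking $p=5$ and $p=11$ in \eqref{eq:krasner}, we find a $5$-cycle and a transposition in $\Gamma$. The $5$-cycle makes $\Gamma$ doubly transitive. Thus, $\Gamma$ contains every transposition, and $\Gamma=S_6$.
\end{proof}

We fix such a field $K$ for the rest of the paper.

\section{The norm of \texorpdfstring{$K/F$}{K/F}}\label{sec:norm}

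\subsection{Moret-Bailly's theorem}

We use the following case of Moret-Bailly \cite[Th\'eor\`eme~1.3]{MB}; see also Barnet-Lamb et al.\ \cite[Proposition~3.1.1]{BLGGT}.

\begin{theorem}[Moret-Bailly]\label{thm:MB}
Let $S$ be a finite set of places of a number field $L$, and let $V$ be a smooth, geometrically irreducible, quasi-projective $L$-variety with $V(L_v)\ne\varnothing$ for all $v\in S$. Then $V(L')\ne\varnothing$ for some finite extension $L'/L$ in which all places of $S$ split completely.
\end{theorem}

For varieties over $F$, it takes this form:

\begin{lemma}\label{lem:LG}
A smooth, geometrically irreducible, quasi-projective $F$-variety has an $F$-point if it has a point over every $\Sigma$-adic completion of $F$.
\end{lemma}

\begin{proof}
The variety has a model $V$, with the same three properties, over a number field $L\subseteq F$. Let $S$ consist of the places of $L$ above $\Sigma$. Each $v\in S$ comes from an embedding $L\hookrightarrow(\Q_p)_{\alg}$, which extends by \eqref{eq:F} to an embedding $F\hookrightarrow\Q_p$. Hence, $L_v=\Q_p$ and $V(L_v)\ne\varnothing$. The primes of $\Sigma$ then split completely in the field $L'\subseteq\Q_{\alg}$ given by Theorem~\ref{thm:MB}, so $L'\subseteq F$.
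\end{proof}

\subsection{The image of the norm}

\begin{proposition}\label{prop:norm}
We have $N_{K/F}(K^\times)=F^\times$.
\end{proposition}

\begin{proof}
Each norm map $B_p^\times\to\Q_p^\times$ is onto. For $p=5,11$, this holds because $\Q_p$ is a factor of $B_p$. For $p=2,13$, every element of $\Z_p^\times$ is a norm from the unramified first factor, and $\pm p$ is a norm from the last factor for a suitable sign.

Let $c\in F^\times$. By Proposition~\ref{prop:K}(i), the affine variety $N_{K/F}(w)=c$ thus has a point over every $\Sigma$-adic completion of $F$. Over $\Q_{\alg}$, it is given by $w_1\cdots w_6=c$, so it is smooth and geometrically irreducible. By Lemma~\ref{lem:LG}, it has an $F$-point.
\end{proof}

\section{Generation of \texorpdfstring{$D^{(1)}$}{D(1)} by two tori}\label{sec:generation}

Fix $x\in D^\times\setminus K^\times$, and let $H=\langle K^{(1)},xK^{(1)}x^{-1}\rangle\subseteq D^{(1)}$. This section is devoted to the following statement:

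\begin{proposition}\label{prop:gen}
We have $H=D^{(1)}$.
\end{proposition}

In \S\ref{ss:maps}, we define multiplication maps whose values at $F$-points lie in $H$. In \S\ref{ss:local}, we show that they reach every element of reduced norm $1$ over two kinds of complete fields. The Laurent series fields give the irreducibility hypothesis of Lemma~\ref{lem:LG} in \S\ref{ss:irred}, and the $p$-adic fields give its local hypothesis in \S\ref{ss:proof-gen}.

\subsection{The multiplication maps}\label{ss:maps}

\begin{lemma}\label{lem:span}
There are conjugates $K_1=K,K_2,\ldots,K_r$ of $K$ in $D$ such that $K_1+\cdots+K_r=D$ and $K_j^{(1)}\subseteq H$ for all $j$.
\end{lemma}

\begin{proof}
For $w\in K$, let $w_1,\ldots,w_6$ be its images under the $F$-embeddings $K\hookrightarrow\Q_{\alg}$. Choose $w\ne0$ so that the thirty numbers $(w_i/w_j)^6$ with $i\ne j$ are distinct. This is possible because $F$ is infinite and we only have to avoid the zeros of finitely many nonzero polynomials on $K\simeq F^6$. Put $t=w^6/N_{K/F}(w)\in K^{(1)}$.

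Over $\Q_{\alg}$, the algebra $D$ becomes the matrix algebra and $K$ becomes its diagonal subalgebra. Hence, conjugation by $t$ acts on the $30$-dimensional $F$-space $D/K$ with eigenvalues $t_i/t_j=(w_i/w_j)^6$ for $i\ne j$. These are distinct, and they form one Galois orbit over $F$ by Proposition~\ref{prop:K}(ii). The characteristic polynomial is therefore irreducible over $F$, so $0$ and $D/K$ are the only invariant subspaces.

By Proposition~\ref{prop:K}(ii), the field $K$ has no nontrivial $F$-automorphism. An element normalizing $K$ thus centralizes it, and so lies in $K$. Hence, $xKx^{-1}\ne K$. The subspace
\[
K+\sum_{i\ge0}(t^ix)K(t^ix)^{-1}
\]
is invariant under conjugation by $t$ and strictly contains $K$, so it equals $D$. Finitely many summands suffice, and each has its norm-one group in $H$ because $t\in H$.
\end{proof}

Let $G$ be the algebraic $F$-group with $G(k)=(D\otimes_Fk)^{(1)}$ for fields $k\supseteq F$, and let $T_j\subseteq G$ be the norm-one torus of $K_j$. Over $\Q_{\alg}$, the group $G$ becomes $\SL_6$. Put $Y=T_1\times\cdots\times T_r$, with identity element $1$. For $n\ge1$, let
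\[
\mu_n\colon Y^n\longrightarrow G
\]
be the morphism that multiplies the $nr$ coordinates in order. By Lemma~\ref{lem:span},
\begin{equation}\label{eq:inH}
\mu_n(Y^n(F))\subseteq H.
\end{equation}

The tangent spaces of $G$ and $T_j$ at $1$ are $D^0=\ker\Trd$ and $K_j\cap D^0$, and the differential of $\mu_1$ at $1$ is the sum map $\bigoplus_j(K_j\cap D^0)\to D^0$. It is surjective, as we see by applying the projection $b\mapsto b-\Trd(b)/6$ to the equality $\sum_jK_j=D$.

Let $U_n\subseteq Y^n$ be the open subvariety where the differential of $\mu_n$ is surjective. Since $Y$ and $G$ are smooth, $\mu_n\colon U_n\to G$ is a smooth morphism. With the first $n-1$ variables fixed, $\mu_n$ is a left translate of $\mu_1$. Therefore,
\begin{equation}\label{eq:pad}
Y^{n-1}\times\{1\}\subseteq U_n.
\end{equation}

\subsection{Factorization over complete fields}\label{ss:local}

In this subsection, $k\supseteq F$ is a complete discretely valued field of one of two kinds:
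\begin{enumerate}[label=(\alph*)]
\item a $\Sigma$-adic completion $\Q_p$ of $F$;
\item a Laurent series field $\Omega((z))$, where $\Omega$ is a field containing $\Q_{\alg}$.
\end{enumerate}
We have $D\otimes_Fk\simeq M_m(\Delta)$ with $m\ge2$, where $\Delta=\Delta_p$ in case (a) and $\Delta=k$ in case (b). The algebra $K\otimes_Fk$ is $B_p$ or $k^6$, so it contains an idempotent other than $0$ and $1$. For $i\ne j$ and $b\in\Delta$, we denote the elementary matrix $I+bE_{ij}$ by $u_{ij}(b)$. Being unipotent, it has reduced norm $1$.

\begin{lemma}\label{lem:elementary}
The elementary matrices generate $M_m(\Delta)^{(1)}$.
\end{lemma}

\begin{proof}
Let $E$ be the group they generate. By row reduction, every invertible matrix lies in a coset $E\diag(1,\ldots,1,\delta)$, and this coset is $E$ if $\delta$ is a commutator in $\Delta^\times$ (see Artin \cite[Ch.~IV, \S1]{Artin}). For a matrix of reduced norm $1$, we have $\delta\in\Delta^{(1)}$. If $\Delta=k$, then $\delta=1$.

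Otherwise, $\delta$ lies in a maximal subfield $P$ of $\Delta$, which is quadratic over $\Q_2$ or cubic over $\Q_{13}$. In both cases, $P/k$ is cyclic. Indeed, a cubic extension of $\Q_{13}$ is either unramified or generated by a cube root of a uniformizer, and $\Q_{13}$ contains the cube roots of unity. By the Skolem--Noether Theorem, a generator of the Galois group is conjugation by some $c\in\Delta^\times$. Hilbert's Theorem~90 now gives $\delta=cbc^{-1}b^{-1}$ with $b\in P^\times$.
\end{proof}

\begin{lemma}\label{lem:local}
Every $g\in G(k)$ lies in $\mu_n(U_n(k))$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
The union $J=\bigcup_n\mu_n(Y^n(k))$ is the subgroup of $G(k)$ generated by the groups $T_j(k)$. It suffices to prove $J=G(k)$, since by \eqref{eq:pad} we can then append copies of $1$ to a factorization of $g$. As $\mu_1$ is smooth at $1$, the implicit function theorem over the complete field $k$ (see Serre \cite[Part~II, Ch.~III]{Serre}) shows that $J$ contains a neighborhood of $1$ in $G(k)$.

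Let $e\ne0,1$ be an idempotent of $K\otimes_Fk$, let $d=\dim_ke(K\otimes_Fk)$, and let $\pi$ be a uniformizer of $k$. The element
\[
a=\pi^{6-d}e+\pi^{-d}(1-e)
\]
has norm $\pi^{(6-d)d}\pi^{-d(6-d)}=1$, so $a\in T_1(k)\subseteq J$. Identify $D\otimes_Fk$ with $M_m(\Delta)$ in such a way that $e=\diag(1,\ldots,1,0,\ldots,0)$. This divides the indices into two nonempty blocks. For $i$ in the first block, $j$ in the second, and $b\in\Delta$, we have
\[
a^Nu_{ij}(b)a^{-N}=u_{ij}(\pi^{6N}b)\quad\text{and}\quad a^{-N}u_{ji}(b)a^{N}=u_{ji}(\pi^{6N}b).
\]
These matrices tend to $1$, so they belong to $J$ for large $N$. Hence, $u_{ij}(b),u_{ji}(b)\in J$. If $i\ne j$ lie in the same block, take $\ell$ in the other one; then $u_{ij}(b)=[u_{i\ell}(b),u_{\ell j}(1)]\in J$. Thus, $J=G(k)$ by Lemma~\ref{lem:elementary}.
\end{proof}

\subsection{Irreducibility from the generic matrix}\label{ss:irred}

For $s\in D^{(1)}$, consider the quasi-projective $F$-scheme
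\begin{equation}\label{eq:Z}
Z_{n,s}=\{(y,y')\in U_n\times U_n\mid\mu_n(y)=s\,\mu_n(y')\}.
\end{equation}
The factor $\mu_n(y')$ moves $s$ into general position, which is why only the generic fiber of $\mu_n$ enters the next proof.

\begin{lemma}\label{lem:irred}
For all sufficiently large $n$, the scheme $Z_{n,s}$ is smooth and geometrically irreducible.
\end{lemma}

\begin{proof}
We extend scalars to $\Q_{\alg}$ without changing the notation. Then $G=\SL_6$, and $U_n$ is smooth and irreducible, being a nonempty open subset of a torus. Let $\Omega$ be the function field of $G$, let $\eta\in G(\Omega)$ be the generic point, and let $V$ be the fiber of $\mu_n\colon U_n\to G$ over $\eta$. Since this morphism is smooth and $U_n$ is irreducible, $V$ is a smooth irreducible $\Omega$-variety.

\emph{Step 1: for large $n$, the variety $V$ is geometrically irreducible.} Apply Lemma~\ref{lem:local} with $k=\Omega((z))$ and $g=\eta$. For all large $n$, it gives a point of $V$ over $\Omega((z))$. Let $\Omega'$ be the algebraic closure of $\Omega$ in the function field of $V$. The elements of $\Omega'$ are integral over every local ring of $V$, and $V$ is normal, so they are regular functions on $V$. Evaluating them at our point gives an $\Omega$-embedding of fields $\Omega'\hookrightarrow\Omega((z))$. But $\Omega$ is algebraically closed in $\Omega((z))$, so $\Omega'=\Omega$. This means that $V$ is geometrically irreducible.

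\emph{Step 2: for such $n$, the scheme $Z_{n,s}$ is smooth and irreducible.} The second projection $q\colon Z_{n,s}\to U_n$ is the base change of $\mu_n\colon U_n\to G$ along the morphism $y'\mapsto s\,\mu_n(y')$. Hence, $q$ is smooth, and so is $Z_{n,s}$. The morphism $y'\mapsto s\,\mu_n(y')$ is smooth, and therefore dominant. Thus, the generic fiber of $q$ is obtained from $V$ by an extension of the ground field, and it is irreducible by Step~1. Since $q$ is an open map and $U_n$ is irreducible, this fiber meets every nonempty open subset of $Z_{n,s}$. So $Z_{n,s}$ has a dense irreducible subset, and is itself irreducible.
\end{proof}

\subsection{Proof of \texorpdfstring{Proposition~\ref{prop:gen}}{Proposition 4.1}}\label{ss:proof-gen}

Let $s\in D^{(1)}$. Choose a number field $L\subseteq F$ such that $D_0\otimes_\Q L$ contains $s$ and an $F$-basis of each $K_j$. Then $s$ and all the morphisms $\mu_n\colon U_n\to G$ are defined over $L$. For a $\Sigma$-adic completion $F\hookrightarrow\Q_p$, the condition
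\begin{equation}\label{eq:s}
s\in\mu_n(U_n(\Q_p))
\end{equation}
therefore depends only on the restriction of the embedding to $L$. There are finitely many such restrictions. By Lemmas~\ref{lem:local} and~\ref{lem:irred}, we can thus fix one $n$ for which \eqref{eq:s} holds for every $\Sigma$-adic completion and $Z_{n,s}$ is smooth and geometrically irreducible.

If $y\in U_n(\Q_p)$ satisfies $\mu_n(y)=s$, then $(y,1)\in Z_{n,s}(\Q_p)$, since $U_n$ contains the identity of $Y^n$ by \eqref{eq:pad}. Hence, Lemma~\ref{lem:LG} provides a point $(y,y')\in Z_{n,s}(F)$. By \eqref{eq:Z} and \eqref{eq:inH},
\[
s=\mu_n(y)\,\mu_n(y')^{-1}\in H,
\]
as required. \qed

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}\label{sec:proof}

By Lemma~\ref{lem:D}, the algebra $D$ is a cyclic division algebra of degree $6$ with center $F$. Assertion (i) is given by Propositions~\ref{prop:K} and~\ref{prop:norm}, and assertion (ii) is Proposition~\ref{prop:gen}.

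For (iii), every element of $D^\times$ has the same reduced norm as some element of $K^\times$, by (i). Thus,
\[
D^\times=K^\times D^{(1)}.
\]
Since $K^\times\ne D^\times$, this also shows that $K^{(1)}\ne D^{(1)}$. Now let $M$ be any subgroup of $D^\times$ containing $K^{(1)}$ and an element outside $K^\times$. By (ii), we have $M\supseteq D^{(1)}$. If $K^\times\subsetneq M$, it follows that $M\supseteq K^\times D^{(1)}=D^\times$. If $K^{(1)}\subsetneq M\subseteq D^{(1)}$, then $M\not\subseteq K^\times$ because $K^\times\cap D^{(1)}=K^{(1)}$, and it follows that $M=D^{(1)}$. Hence, $K^\times$ is maximal in $D^\times$ and $K^{(1)}$ is maximal in $D^{(1)}$. \qed

\end{document}
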